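\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\parskip\medskipamount

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\sA{\mathsf{A}}
\def\sB{\mathsf{B}}
\def\sC{\mathsf{C}}
\def\sD{\mathsf{D}}
\def\sE{\mathsf{E}}
\def\sF{\mathsf{F}}
\def\sI{\mathsf{I}}
\def\cc{\mathbf{c}}
\def\cD{\mathcal{D}}
\def\RR{\mathbb{R}}
\def\HH{\mathbb{H}}
\def\<{\langle}
\def\>{\rangle}

\title{Spectral gaps and uniclass automorphisms in all spherical types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Neyt, Parkinson and Van Maldeghem characterised the uniclass automorphisms of thick irreducible spherical buildings of simply laced type by two gaps in their spectrum on the long root subgroup geometry. We remove the restriction on the type and weaken the gap condition. To each conjugacy class of reflections we attach a Lie incidence geometry. An automorphism acting on these geometries is uniclass if and only if none of its spectra on them contains two consecutive distances. The proof uses no classification of uniclass or domestic automorphisms. We also disprove, in types $\sB_n$ and $\sF_4$, the extension conjectured by the same authors.
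\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $(\Delta,\delta)$ is a thick irreducible spherical building of type $(W,S)$ and rank at least~$2$, and $\theta$ is an automorphism of $\Delta$ inducing the diagram automorphism~$\sigma$. One calls $\theta$ \emph{uniclass} if the Weyl distances $\delta(C,\theta C)$, with $C$ a chamber, all lie in one $\sigma$-conjugacy class of~$W$. Neyt, Parkinson and Van Maldeghem introduced these automorphisms in \cite{NPV} and classified them by their fixed structures.

In \cite{Gaps} they found a second description. Two points of a long root subgroup geometry are equal, collinear, symplectic, special or opposite, and these positions are denoted $0,1,2,2',3$. The \emph{spectrum} of $\theta$ on a geometry is the set of mutual positions of the pairs $(x,\theta x)$ with $x$ a point. If the spectrum avoids a set $D$, then $\theta$ is a \emph{$D$-kangaroo}. The main theorem of \cite{Gaps} states that, for simply laced diagrams, the uniclass automorphisms are the $\{1,2'\}$-kangaroos of the long root subgroup geometry. For other diagrams this fails. It is conjectured in \cite[\S3.7]{Gaps} that, outside type $\sC_n$, the uniclass collineations are then the $\{1,2'\}$-kangaroos that are not $3$-kangaroos.

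We shall see that no condition on this one spectrum can work. What is needed is a geometry $\Gamma_\cc$ for each conjugacy class $\cc$ of reflections in~$W$. These geometries are as follows, with Bourbaki labelling. (There are no thick buildings of type $\mathsf{H}_3$ or $\mathsf{H}_4$.)

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|}\hline
Coxeter type & The geometries $\Gamma_\cc$\\ \hline\hline
$\sA_n$ ($n\geq3$), $\sD_n$, $\sE_n$ & the long root subgroup geometry\\
$\sB_n$ ($n\geq 3$) & the line Grassmannian $\sB_{n,2}$ and the dual polar space $\sB_{n,n}$\\
$\sF_4$ & the metasymplectic spaces $\sF_{4,1}$ and $\sF_{4,4}$\\
$\sI_2(m)$, $m$ even & the generalised $m$-gon and its dual\\
$\sI_2(m)$, $m$ odd & the flag geometry\\ \hline
\end{tabular}
\end{center}

We refer to the geometries in the first row, and to $\sB_{n,2}$, $\sF_{4,1}$ and $\sF_{4,4}$, as \emph{root geometries}. Their positions are ordered $0<1<2<2'<3$. In the other geometries the position of two points is their distance in the collinearity graph. We say that $\theta$ is \emph{sparse} on $\Gamma_\cc$ if its spectrum contains no two consecutive positions.

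\begin{theo}\label{thm:A}
Let $\theta$ be an automorphism of a thick irreducible spherical building of rank at least~$2$, and suppose that $\sigma$ preserves each conjugacy class of reflections. Then $\theta$ is uniclass if and only if it is sparse on every $\Gamma_\cc$.
\end{theo}

The hypothesis on $\sigma$ just says that $\theta$ acts on the geometries $\Gamma_\cc$. It only excludes the dualities in types $\sF_4$ and $\sI_2(m)$, $m$ even. For those the same criterion holds with the chamber graph in place of the $\Gamma_\cc$ (Proposition~\ref{prop:parity}).

Theorem~\ref{thm:A} rests on the following description of what a single root geometry detects. Let $\varepsilon_\cc\colon W\to\{\pm1\}$ be the character equal to $-1$ on $\cc$ and to $1$ on the other reflections. Let $\cD=\{\delta(C,\theta C)\sigma\mid C\in\Delta\}$, a subset of $W\rtimes\<\sigma\>$. Let $\Psi$ be the set of roots belonging to $\cc$, scaled to squared length~$2$. We count the identity as an involution.

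\begin{theo}\label{thm:B}
Suppose that $\Gamma_\cc$ is a root geometry and that $\sigma$ preserves~$\cc$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\theta$ is a $\{1,2'\}$-kangaroo of $\Gamma_\cc$.
\item[(ii)] $\theta$ is sparse on $\Gamma_\cc$.
\item[(iii)] $\varepsilon_\cc(\delta(C,\theta C))$ is independent of the chamber~$C$.
\item[(iv)] $\cD$ is a union of $W$-conjugacy classes of involutions $w$ such that $\<\alpha,w\alpha\>$ is even for all $\alpha\in\Psi$.
\end{enumerate}
\end{theo}

In the simply laced case (iii) is equivalent to being uniclass, so the theorem of \cite{Gaps} follows, and with the weaker hypothesis (ii). In type $\sF_4$, a collineation is uniclass precisely when it is a $\{1,2'\}$-kangaroo of \emph{both} metasymplectic spaces. Theorem~\ref{thm:B} also describes $\cD$ for all $\{1,2'\}$-kangaroos in types $\sB_n$ and $\sF_4$ (Proposition~\ref{prop:BF}), and this leads to counterexamples to the conjecture.

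\begin{theo}\label{thm:C}
For each of the types $\sB_n$ $(n\geq3)$ and $\sF_4$ there is a building whose long root subgroup geometry, of type $\sB_{n,2}$ or $\sF_{4,1}$, admits a $\{1,2'\}$-kangaroo that is neither a $3$-kangaroo nor uniclass. Moreover, its spectrum equals that of a uniclass automorphism of a building of the same type.
\end{theo}

The proof in \cite{Gaps} goes type by type, and depends on \cite{NPV} and on the classification of domestic automorphisms. Ours works in the root system. The underlying technique, varying a chamber of extremal displacement within a panel, goes back to Abramenko and Brown \cite{AB2} and to \cite{DPV}. The elementary facts in \S\ref{sec:panels} are close to the general theory in \cite{NPV}, and we claim no novelty for them. In the simply laced case the elements in (iv) are the \emph{perfect involutions} of Rains and Vazirani \cite{RV}.

\textbf{Structure of the paper---}Section~\ref{sec:pre} treats panels, plane residues and the geometries $\Gamma_\cc$. Section~\ref{sec:inv} contains the key step, that a gap forces all displacements to be involutions. The three theorems are proved in Section~\ref{sec:main}. In Section~\ref{sec:min} we obtain a similar characterisation from minuscule geometries.

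\section{Preliminaries}\label{sec:pre}

\subsection{Displacements and panels}\label{sec:panels}

We use \cite{AB} for general facts on buildings. Let $V$ be the reflection representation of $W$, with root system $\Phi$ and simple roots $\alpha_s$, $s\in S$. The group $W\rtimes\<\sigma\>$ acts faithfully on $V$ by isometries, with $\sigma$ permuting the simple roots. Extend the length function by $\ell(w\sigma)=\ell(w)$. For $w\in W\sigma$ we have $\ell(ws)>\ell(w)$ if and only if $w\alpha_s>0$, and $\ell(sw)>\ell(w)$ if and only if $w^{-1}\alpha_s>0$.

The \emph{displacement} of a chamber $C$ is $w_C=\delta(C,\theta C)\sigma$, so that $\cD$ is the set of all displacements. Thus $\theta$ is uniclass when all elements of $\cD$ are conjugate under~$W$. Replacing $\theta$ by $\theta^{-1}$ replaces each $w_C$ by its inverse.

\begin{lemma}\label{lem:panel}
Let $P$ be an $s$-panel. The displacements of its chambers lie in one double coset $\<s\>m\<s\>$, where we take $m$ of minimal length. One of the following holds.
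\begin{enumerate}
\item[(P1)] $sm=ms$, and every chamber of $P$ has displacement $m$ or $ms$.
\item[(P2)] $\ell(sms)=\ell(m)+2$, one chamber has displacement $m$, and all others have displacement $sms$.
\item[(P3)] $\ell(sms)=\ell(m)+2$, one chamber has displacement $sm$, one has displacement $ms$, and all others (there is at least one) have displacement $sms$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements $\delta(C,\theta C')\sigma$ with $C,C'\in P$ form a double coset. If $sm=ms$ we have (P1). Otherwise $\ell(sms)=\ell(m)+2$. Choose $C_1,C_2\in P$ with $\delta(C_1,\theta C_2)\sigma=m$. As lengths add, $w_C=\delta(C,C_1)\,m\,\delta(C_2,C)$ for all $C\in P$. This gives (P2) if $C_1=C_2$. If $C_1\neq C_2$ it gives (P3), by thickness.
\end{proof}

\begin{cor}\label{cor:moves}
Let $w\in\cD$ and $s\in S$.
\begin{enumerate}
\item[(a)] If $w\alpha_s>0>w^{-1}\alpha_s$, then some $s$-panel satisfies {\rm(P3)} and $ws\in\cD$.
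\item[(b)] If $sws\notin\cD$, then $w\alpha_s<0$ and $w^{-1}\alpha_s<0$, some $s$-panel satisfies {\rm(P3)}, and $sw,ws\in\cD$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:panel} to the $s$-panel of a chamber with displacement~$w$. In both cases only (P3) is possible, with $w=sm$ in (a) and $w=sms$ in (b).
\end{proof}

Call a panel \emph{odd} if the lengths of the displacements of its chambers take both parities. Every panel satisfying (P3) is odd. By Lemma~\ref{lem:panel}, an odd $s$-panel contains two chambers with displacements of the form $w$ and $ws$. In any other panel all displacements are conjugate.

\begin{prop}\label{prop:parity}
\begin{enumerate}
\item[(a)] The following are equivalent: $\theta$ is uniclass; no panel is odd; the set $\ell(\cD)$ contains no two consecutive integers.
\item[(b)] If $\sigma$ preserves $\cc$, then $\varepsilon_\cc(\delta(C,\theta C))$ is constant if and only if no $s$-panel with $s\in\cc$ is odd.
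\end{enumerate}
\end{prop}

\begin{proof}
If no panel is odd then adjacent chambers have conjugate displacements, so $\theta$ is uniclass. Conjugate elements have lengths of equal parity, and an odd panel yields two consecutive lengths. This proves (a).

For (b), extend $\varepsilon_\cc$ to a character of $W\rtimes\<\sigma\>$ that is trivial on~$\sigma$. Then $\varepsilon_\cc(w_C)$ is nonconstant on an $s$-panel exactly when the panel is odd and $s\in\cc$.
\end{proof}

\subsection{Projective plane residues}

The next lemma amounts to the case of projective planes in \cite[Theorem~1]{NPV}. We give a direct proof.

\begin{lemma}\label{lem:plane}
Let $s,t\in S$ with $st$ of order~$3$, and let $U$ be the span of $\alpha_s$ and $\alpha_t$. Let $C$ be a chamber with $w_CU=U$, and let $R$ be its $\{s,t\}$-residue. If no panel in $R$ is odd, then $w_C$ acts on $U$ as $1$ or $-1$.
\end{lemma}

\begin{proof}
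The element $w_C$ normalises $\<s,t\>$, and the shortest element $m$ of $\<s,t\>w_C$ permutes $\alpha_s$ and $\alpha_t$. So $R$ and $\theta R$ are parallel, and $\theta_R=\mathrm{proj}_R\circ\theta$ is an automorphism of $R$ with $w_{C'}=\delta(C',\theta_RC')\,m$ for $C'\in R$. The displacements of $\theta_R$ are therefore the restrictions to $U$ of those of~$\theta$, and the odd panels in $R$ are the same for both.

We may thus assume that $\Delta$ is a projective plane without odd panels. By Proposition~\ref{prop:parity} and Corollary~\ref{cor:moves}(b), $\cD$ is one full conjugacy class. Corollary~\ref{cor:moves}(a) excludes the rotations $st$, $ts$ and, for a duality, $s\sigma$, $t\sigma$. Apart from $\{1\}$ and $\{-1\}$, two classes remain.

Suppose that $\theta$ is a collineation and $\cD=\{s,t,sts\}$. No flag is fixed, so there is at most one fixed point and at most one fixed line. If a point $p$ is not fixed, then the line $L$ through $p$ and $\theta p$ is fixed, since otherwise $(p,L)$ is mapped to gallery distance~$2$. So all points but at most one lie on a single line, which is absurd.

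Suppose that $\theta$ is a duality and $\cD=\{\sigma,st\sigma,ts\sigma\}$. Call a point or line \emph{absolute} if it is incident with its image. A flag without absolute elements is mapped to an opposite flag, so there is no such flag. A flag with two absolute elements is mapped to distance at most~$1$, so it is fixed. In particular an absolute element is incident with at most one absolute element.

Take a fixed flag $(q,L)$. The points of $L$ other than $q$ are not absolute, so all lines through them are absolute. Each point off $L$ is then on two absolute lines, and so it is not absolute. Now every line contains a non-absolute point, whence every line is absolute. This is impossible, because $q$ is absolute.
\end{proof}

\subsection{The geometries $\Gamma_\cc$}\label{sec:geom}

Assume that $\sigma$ preserves $\cc$. We first deal with the dual polar spaces and the geometries of rank~$2$ buildings.

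\begin{lemma}\label{lem:easy}
If $\Gamma_\cc$ is not a root geometry, then $\theta$ is sparse on $\Gamma_\cc$ if and only if $\varepsilon_\cc(\delta(C,\theta C))$ is constant.
\end{lemma}

\begin{proof}
For $\sI_2(m)$ with $m$ odd this is Proposition~\ref{prop:parity}(a). In the other cases $\sigma=1$, the class $\cc$ contains a unique $s\in S$, and the points are the vertices of type~$s$. Let $d(w)$ be the least number of occurrences of $s$ in a word for~$w$. The point of a chamber $C$ is at distance $d(w_C)$ from its image, and $\varepsilon_\cc(w)=(-1)^{d(w)}$. So if $\varepsilon_\cc$ is constant on $\cD$ then $\theta$ is sparse. If it is not, then there is an odd $s$-panel, giving $w,ws\in\cD$, and $d(ws)=d(w)\pm1$.
\end{proof}

Now let $\Gamma_\cc$ be a root geometry, so that the rank is at least~$3$. We take $\Phi$ crystallographic, of type $\sA_n$, $\sD_n$, $\sE_n$, $\sB_n$ or $\sF_4$, such that $\Psi$ is its set of long roots. (For $\sF_{4,4}$ we reverse the labelling.) Then $\Psi$ is an irreducible simply laced root system spanning $V$, and $W$ is transitive on it.

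Let $\lambda$ be the highest root. Put
\[
I=\{s\in S\mid\<\lambda,\alpha_s\>\neq0\},\qquad
\Psi_1=\{\gamma\in\Psi\mid\<\lambda,\gamma\>=1\},\qquad
f(w)=\<\lambda,w\lambda\>.
\]
We have $\alpha_s\in\Psi_1$ for $s\in I$. The points of $\Gamma_\cc$ are the simplices of type~$I$. The point of a chamber $C$ and its image are in position $0,1,2,2',3$ according as $f(w_C)=2,1,0,-1,-2$; see \cite{CI}.

For use in Section~\ref{sec:min} we also allow the following \emph{minuscule case}, with the same notation. Here $\Phi=\Psi$ is simply laced of rank at least~$3$, and $\lambda$ is a minuscule fundamental weight with $-\lambda\in W\sigma\lambda$.

\begin{lemma}\label{lem:roots}
\begin{enumerate}
\item[(a)] Every $W_{S\setminus I}$-orbit in $\Psi_1$ contains some $\alpha_s$ with $s\in I$.
\item[(b)] For each $\alpha\in\Psi$, the roots $\gamma\in\Psi$ with $\<\gamma,\alpha\>=1$ span~$V$.
\end{enumerate}
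\end{lemma}

\begin{proof}
(a) Let $\gamma$ have least height in its orbit, so that $\<\gamma,\alpha_t\>\leq0$ for $t\notin I$. Write $\gamma=\alpha_s+\sum_{t\notin I}n_t\alpha_t$ with $s\in I$ and $n_t\geq0$. Then $2=\<\gamma,\gamma\>\leq\<\gamma,\alpha_s\>$, and so $\gamma=\alpha_s$.

(b) Their span $U$ contains $\alpha=\gamma+(\alpha-\gamma)$. If $\beta\in\Psi$ is orthogonal to $\alpha$ but not to such a $\gamma$, then $s_\beta\gamma\in U$, whence $\beta\in U$. Thus $\Psi\subseteq U\cup U^\perp$, and $U=V$ by irreducibility.
\end{proof}

\section{Proof of the Main Result---Displacements are involutions}\label{sec:inv}

In this section $\lambda$ is as in \S\ref{sec:geom}: either the highest root, or minuscule.

\begin{prop}\label{prop:key}
Suppose that no two elements of $f(\cD)$ differ by~$1$, or that no $s$-panel with $s\in I$ is odd. Then $\cD$ is a union of $W$-conjugacy classes of involutions.
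\end{prop}

\begin{proof}
Both hypotheses pass to $\theta^{-1}$. Either one implies that, for $w\in\cD$ and $s\in I$,
\begin{equation}\label{eq:star}
\<\lambda,w\alpha_s\>=1\quad\Longrightarrow\quad w^{-1}\alpha_s>0.
\end{equation}
Indeed, otherwise Corollary~\ref{cor:moves}(a) gives an odd $s$-panel and $ws\in\cD$, where $f(ws)=f(w)-1$.

Call $w\in\cD$ \emph{asymmetric} if $w\lambda\neq w^{-1}\lambda$. In Steps 1--3 we show that there is no such element. Suppose the contrary, and let $f_0$ be the least value of $f$ on asymmetric elements.

\emph{Step 1. If $w\in\cD$ is asymmetric with $f(w)=f_0$, and $s\in I$, then $\<\alpha_s,w\lambda\>=1$ if and only if $\<\alpha_s,w^{-1}\lambda\>=1$.}

Write $\alpha=\alpha_s$, and put
\[
a=\<\alpha,w\lambda\>,\qquad b=\<\alpha,w^{-1}\lambda\>,\qquad c=\<\alpha,w\alpha\>.
\]
If the assertion fails then, passing to $\theta^{-1}$ if necessary, we may assume $b=1\neq a$. By \eqref{eq:star} the root $w^{-1}\alpha$ is positive. Hence $a=\<\lambda,w^{-1}\alpha\>\geq0$, and $w'=sws\in\cD$ by Corollary~\ref{cor:moves}(b). Since $s\lambda=\lambda-\alpha$, we have
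\[
f(w')=f_0-a-b+c,\qquad \<\alpha,w'\lambda\>=c-a,\qquad \<\alpha,w'^{-1}\lambda\>=c-b.
\]
As $a\neq b$, the element $w'$ is asymmetric. If $a=0$, then $w^{-1}\alpha$ is a nonnegative combination of the $\alpha_t$ with $t\notin I$, so $c\leq0$. Otherwise $a=2$ and $w^{-1}\alpha=\lambda$, so $c=1$. In both cases $f(w')<f_0$, a contradiction.

\emph{Step 2. There are distinct vectors $\mu\in W\sigma\lambda$ and $\nu\in W\sigma^{-1}\lambda$ such that $\<\lambda,\mu\>=\<\lambda,\nu\>=f_0$ and}
\begin{equation}\label{eq:same}
\<\gamma,\mu\>=1\iff\<\gamma,\nu\>=1\qquad\text{\emph{for all }}\gamma\in\Psi_1.
\end{equation}

Among the pairs $(\mu,\nu)=(w\lambda,w^{-1}\lambda)$ with $w\in\cD$ and $f(w)=f_0$, let $X$ be the set of those for which $\<\mu,\nu\>$ is least. These pairs have $\mu\neq\nu$. We claim that $X$ is invariant under $W_{S\setminus I}$.

Let $(\mu,\nu)\in X$ come from $w$, and let $t\in S\setminus I$. If $twt\in\cD$, then this element gives the pair $(t\mu,t\nu)$. If not, then by Corollary~\ref{cor:moves}(b) the numbers $\<\alpha_t,\mu\>$ and $\<\alpha_t,\nu\>$ are both at most~$0$, and $tw,wt\in\cD$. These two elements have $f$-value $f_0$, and they give the pairs $(t\mu,\nu)$ and $(\mu,t\nu)$. Now
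\[
\<t\mu,\nu\>=\<\mu,t\nu\>=\<\mu,\nu\>-\frac{2\<\alpha_t,\mu\>\<\alpha_t,\nu\>}{\<\alpha_t,\alpha_t\>},
\]
so minimality forces $t\mu=\mu$ or $t\nu=\nu$. Hence $(t\mu,t\nu)$ is one of the two pairs, and the claim follows.

Fix $(\mu,\nu)\in X$. Step~1 applies to $(v\mu,v\nu)$ for every $v\in W_{S\setminus I}$, and Lemma~\ref{lem:roots}(a) then yields \eqref{eq:same}.

\emph{Step 3. No such vectors exist.}

First let $\lambda$ be the highest root. Then $\mu,\nu\in\Psi$, and $f_0\in\{-1,0,1\}$ because $\mu\neq\nu$. Note that $\gamma\mapsto\lambda-\gamma$ preserves $\Psi_1$.

If $f_0=-1$, take $\gamma=\lambda+\mu\in\Psi_1$. Then $\<\gamma,\mu\>=1$, so $\<\gamma,\nu\>=1$. This says that $\<\mu,\nu\>=2$, that is, $\mu=\nu$.

If $f_0=0$, then $\<\gamma,\mu\>$ and $\<\gamma,\nu\>$ lie in $\{0,\pm1\}$ for all $\gamma\in\Psi_1$. Applying \eqref{eq:same} to $\gamma$ and to $\lambda-\gamma$ shows that they are equal. So $\mu=\nu$ by Lemma~\ref{lem:roots}(b).

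If $f_0=1$, then $\mu,\nu\in\Psi_1$ and $\<\mu,\nu\>\in\{1,0,-1\}$. If $\<\mu,\nu\>=1$, then $\gamma=\nu$ violates \eqref{eq:same}. If $\<\mu,\nu\>=0$, then $\gamma=\lambda-\nu$ violates it. If $\<\mu,\nu\>=-1$, then $\mu+\nu=\lambda$. Since the rank is at least~$3$, Lemma~\ref{lem:roots}(b) provides $\gamma\in\Psi_1\setminus\{\mu,\nu\}$. The numbers $\<\gamma,\mu\>$ and $\<\gamma,\nu\>$ lie in $\{0,\pm1\}$ and add up to~$1$, again violating \eqref{eq:same}.

Now let $\lambda$ be minuscule, so that roots take only the values $0,\pm1$ on $W\lambda$. For $\xi\in W\lambda$ put $N(\xi)=\{\gamma\in\Psi_1\mid\<\gamma,\xi\>=-1\}$. We show by induction on $|N(\xi)|$ that $\lambda-\xi$ lies in the span of $N(\xi)$. If $N(\xi)$ is empty, then $\lambda$ and $\xi$ lie in a common closed Weyl chamber, and so they are equal. If $\gamma\in N(\xi)$, then $s_\gamma\xi=\xi+\gamma$. Since two roots in $\Psi_1$ have nonnegative inner product, $N(\xi+\gamma)\subseteq N(\xi)\setminus\{\gamma\}$. This completes the induction.

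Take $\xi=-\mu$, which lies in $W\lambda$ by assumption. By \eqref{eq:same} the vector $\mu-\nu$ is orthogonal to $N(\xi)$, and hence to $\lambda+\mu$. It is also orthogonal to $\lambda$, and therefore to~$\mu$. As $\mu$ and $\nu$ have the same length, $\mu=\nu$.

\emph{Step 4. Conclusion.}

Let $Z$ be the set of $\xi\in W\lambda$ such that $w\xi=w^{-1}\xi$ for all $w\in\cD$. We have shown that $\lambda\in Z$. Let $\xi\in Z$ and $s\in S$ with $s\xi\neq\xi$. Suppose that an $s$-panel satisfies (P3), and put $v=sms$. Then $v,vs\in\cD$, so
\[
vs\xi=sv^{-1}\xi=sv\xi.
\]
Subtracting $v\xi$ shows that $v\alpha_s$ is a multiple of $\alpha_s$. Thus $v$ commutes with $s$, contrary to (P3). So no $s$-panel satisfies (P3), and $s\cD s=\cD$ by Corollary~\ref{cor:moves}(b). It follows that $s\xi\in Z$.

Hence $Z=W\lambda$. This set spans $V$, so $w^2=1$ for all $w\in\cD$. Moreover every $s\in S$ moves some $\xi\in Z$, so $s\cD s=\cD$ for all $s\in S$.
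\end{proof}

\section{Proof of the Main Result---Gaps and parity}\label{sec:main}

\subsection{Proof of Theorems~\ref{thm:A} and~\ref{thm:B}}

Write $q_w(\xi)=\<\xi,w\xi\>$. If $\cD$ is closed under conjugation by $W$, then
\begin{equation}\label{eq:values}
f(\cD)=\{q_w(\xi)\mid w\in\cD,\ \xi\in W\lambda\}.
\end{equation}
If $w$ is an involution, then
\begin{equation}\label{eq:polar}
q_w(\xi+\eta)=q_w(\xi)+q_w(\eta)+2\<\xi,w\eta\>.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Here $\lambda$ is the highest root and $W\lambda=\Psi$. The implications (iv)$\Rightarrow$(i)$\Rightarrow$(ii) are clear.

(ii)$\Rightarrow$(iv) and (iii)$\Rightarrow$(iv). Under either hypothesis, Propositions~\ref{prop:parity}(b) and~\ref{prop:key} show that $\cD$ is a union of classes of involutions. Suppose that $q_w(\alpha)=e\in\{\pm1\}$ for some $w\in\cD$ and $\alpha\in\Psi$. Put $\beta=e\,w\alpha$, so that $\<\alpha,\beta\>=1$. The plane $U$ spanned by $\alpha$ and $\beta$ is $w$-invariant, and $w$ acts on it as a reflection.

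Assume (ii). By Lemma~\ref{lem:roots}(b) there is $\gamma\in\Psi\setminus U$ with $\<\gamma,\alpha\>=-1$. We cannot have $\<\gamma,\beta\>=1$, for then $\gamma=\beta-\alpha\in U$. So $\<\gamma,\beta\>\in\{0,-1\}$. Now $\gamma+\alpha\in\Psi$, and \eqref{eq:polar} gives
\[
q_w(\gamma+\alpha)-q_w(\gamma)=e\,(1+2\<\gamma,\beta\>)=\pm1.
\]
By \eqref{eq:values} this contradicts sparseness.

Assume (iii). The parabolic subsystem $\Phi\cap U$ contains a system of type $\sA_2$. It equals that system, since $\Phi$ has no subsystem of type $\mathsf{G}_2$. After conjugating $w$ we may suppose that $U$ is spanned by simple roots $\alpha_s,\alpha_t$ with $s,t\in\cc$. No $s$-panel or $t$-panel is odd, so $w$ acts on $U$ as $\pm1$ by Lemma~\ref{lem:plane}. This is a contradiction.

(iv)$\Rightarrow$(iii). Suppose that there is an odd $s$-panel with $s\in\cc$, so that $w,ws\in\cD$ for some~$w$. Both are involutions, whence $w\alpha_s=\pm\alpha_s$. For $\gamma\in\Psi$ with $\<\gamma,\alpha_s\>=1$ we obtain $q_{ws}(\gamma)=q_w(\gamma)\mp1$, contrary to (iv). Now apply Proposition~\ref{prop:parity}(b).
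\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:parity}, $\theta$ is uniclass if and only if $\varepsilon_\cc(\delta(C,\theta C))$ is constant for every $\cc$. For each $\cc$ this is equivalent to sparseness on $\Gamma_\cc$, by Theorem~\ref{thm:B} or Lemma~\ref{lem:easy}.
\end{proof}

The theorem of \cite{Gaps} also covers type $\sA_2$, where a $\{1,2'\}$-kangaroo is an automorphism with $\ell(\cD)\subseteq\{0,3\}$. That case follows from Proposition~\ref{prop:parity} and Lemma~\ref{lem:plane}.

\subsection{Kangaroos in types $\sB_n$ and $\sF_4$}

Regard $W(\sB_n)$ as the group of signed permutations of $e_1,\dots,e_n$, with $\Psi=\{\pm e_i\pm e_j\mid i\neq j\}$. For $n=4$ it is a subgroup of $W(\sF_4)$ with the same long roots. In either group let $K_k$ be the conjugacy class of the diagonal matrix with $k$ entries $-1$ and $n-k$ entries~$1$. For $n$ even, let $K_*$ be the class in $W(\sB_n)$ of the permutation $(1\,2)(3\,4)\cdots(n-1\ n)$. Compare part (a) below with \cite[Proposition~3.8]{NPVV}, which concerns hyperbolic polar spaces.

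\begin{prop}\label{prop:BF}
\begin{enumerate}
\item[(a)] In type $\sB_n$, $n\geq3$, the collineation $\theta$ is a $\{1,2'\}$-kangaroo of $\sB_{n,2}$ if and only if $\cD=K_*$ or $\cD=K_a\cup K_{a+1}\cup\dots\cup K_b$ for some $a\leq b$. The second possibility occurs exactly when no point of the polar space is mapped to a distinct collinear point. The spectrum on the dual polar space is then $\{a,a+1,\dots,b\}$.
\item[(b)] In type $\sF_4$, a collineation $\theta$ is a $\{1,2'\}$-kangaroo of $\sF_{4,1}$ if and only if $\cD=K_a\cup K_{a+1}\cup\dots\cup K_b$ for some $a\leq b$. In this case $a\neq1$ and $b\neq3$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $w\in W(\sB_n)$ be an involution. If $we_i=\pm e_i$ and $we_j\neq\pm e_j$, then $q_w(e_i+e_j)=\pm1$. So $q_w$ can be even on $\Psi$ only if $w$ lies in $K_*$ or in some $K_k$, and for these classes it is even.

The group $W(\sF_4)$ permutes three orthogonal frames of short roots, so each of its involutions is conjugate into $W(\sB_4)$. The elements of $K_*$ and $K_2$ are products of reflections in two orthogonal long roots, so these classes fuse in $W(\sF_4)$. Thus in type $\sF_4$ the classes allowed in Theorem~\ref{thm:B}(iv) are $K_0,\dots,K_4$. In both types the stated sets $\cD$ therefore give kangaroos.

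Conversely, let $\theta$ be a $\{1,2'\}$-kangaroo. The class of $w_C$ changes only across odd panels. These have $\alpha_s$ short, and displacements $w$ and $ws$ with $w\alpha_s=\pm\alpha_s$. So the dimension of the $(-1)$-eigenspace changes by exactly~$1$. In type $\sB_n$ no element of $K_*$ maps a short root to plus or minus itself. Since $\Delta$ is connected, $\cD$ has the stated form.

In type $\sB_n$, the point of $C$ is mapped to a distinct collinear point if and only if $q_{w_C}(e_1)=0$. This always happens on $K_*$ and never on $K_k$. Conversely, suppose that no point is mapped to a distinct collinear point. If a line $L$ and its image were adjacent or special in $\sB_{n,2}$, then some point of $L\setminus\theta L$ would be collinear with all of $\theta L$, and so with its own image. Hence $\theta$ is a $\{1,2'\}$-kangaroo. Finally, elements of $K_k$ move maximal singular subspaces to distance~$k$. This proves (a).

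In type $\sF_4$, suppose that $K_1\subseteq\cD$. Then some chamber has displacement $s_3$, and its $\{s_3,s_4\}$-residue contains an odd panel by Lemma~\ref{lem:plane}. So $\cD$ contains an involution of even length in $\<s_3,s_4\>$, which can only be~$1$. Thus $a\neq1$. The same argument applied to $-s_3\in K_3$ shows that $b\neq3$.
\end{proof}

\subsection{Counterexamples}

The class $K_k$ contributes position $0$ to the spectrum on $\sB_{n,2}$ or $\sF_{4,1}$ when $k\leq n-2$, position $2$ when $1\leq k\leq n-1$, and position $3$ when $k\geq2$. Theorem~\ref{thm:C} follows from the next two examples.

\begin{example}\label{ex:B}
Consider the polar space of a nondegenerate real quadratic form with Witt index $n\geq3$. For a definite subspace $A$, let $\theta_A$ act as $-1$ on $A$ and as $1$ on $A^\perp$. If $v$ is singular, with component $v_A$ in $A$, then
\[
(v,\theta_Av)=-2(v_A,v_A),
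\]
which vanishes only when $v$ is fixed. So $\theta_A$ is a $\{1,2'\}$-kangaroo, by Proposition~\ref{prop:BF}(a). The same formula gives $M\cap\theta_AM=M\cap A^\perp$ for every maximal singular subspace~$M$. Hence the distance from $M$ to $\theta_AM$ is the rank of the orthogonal projection $M\to A$.

Now take $V_+\perp V_-$ with $V_+$ positive definite of dimension $n$ and $V_-$ negative definite of dimension $n+1$. This gives the split building $\sB_n(\RR)$. Each $M$ projects onto $V_+$ and onto a hyperplane of $V_-$, and all hyperplanes occur.

If $A\subseteq V_+$ has dimension $2$, the rank is always $2$, so $\cD=K_2$ and $\theta_A$ is uniclass. If $A\subseteq V_-$ has dimension $3$, the rank takes the values $2$ and $3$, so $\cD=K_2\cup K_3$ and $\theta_A$ is not uniclass. The two collineations have the same spectrum on $\sB_{n,2}$, namely $\{2,3\}$ if $n=3$ and $\{0,2,3\}$ if $n\geq4$.
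\end{example}

\begin{example}\label{ex:F}
Let $\Delta=\sF_4(\RR,\HH)$, with $\HH$ the real quaternions; see \cite[Chapter~10]{Tits} and \cite[Chapters~40--41]{TW}. Fix an apartment $\Sigma$ and a chamber $C_0$ in it. The long simple root groups are parametrised by $\RR$ and the short ones by $\HH$, and the commutator relations involve only the algebra operations. So the automorphism $\tau\colon h\mapsto ihi^{-1}$ of $\HH$ induces an involution $\theta$ of $\Delta$ that fixes every chamber of~$\Sigma$. (For involutions of this kind see also \cite{LVM}.) It centralises the long simple root groups and the standard lifts of the simple reflections. Hence it centralises all long root groups of~$\Sigma$.

Each point $x$ of $\sF_{4,1}$ corresponds to a long root subgroup $U_x\cong(\RR,+)$, and distinct such groups meet trivially. We use two standard facts \cite{Tim}. If $x,y$ are distinct and collinear, then $U_x$ and $U_y$ commute and every element of $U_xU_y$ lies in some $U_z$. If $x,y$ are special, then the commutator of nontrivial elements of $U_x$ and $U_y$ is a nontrivial element of some $U_z$.

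We first show that $\theta$ centralises $U_z$ whenever it fixes $z$. The projection $C$ of $C_0$ onto $z$ is a fixed chamber. Let $C_1\in\Sigma$ satisfy $\delta(C_0,C_1)=\delta(C_0,C)$. Then $C=uC_1$ for a unique $u$ in the group generated by the root groups of those roots of $\Sigma$ that contain $C_0$ but not $C_1$. By uniqueness $u$ commutes with $\theta$. Since $u^{-1}U_zu$ is a long root group of $\Sigma$, the assertion follows.

Suppose now that $x$ and $\theta x$ are in position $1$ or $2'$. Take $1\neq g\in U_x$ and put $g'=\theta g\theta^{-1}$. Let $h=g'g^{-1}$ in the first case and $h=[g,g']$ in the second. Then $h$ is a nontrivial element of some $U_z$, and $\theta h\theta^{-1}=h^{-1}$. So $z$ is fixed and $h=h^{-1}$, which is impossible in $(\RR,+)$. Therefore $\theta$ is a $\{1,2'\}$-kangaroo.

The $\{s_1,s_2,s_3\}$-residue of $C_0$ is the polar space of the quadric
\[
x_1x_{-1}+x_2x_{-2}+x_3x_{-3}=h\bar h,\qquad h\in\HH,
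\]
on which $\theta$ acts by $h\mapsto\tau(h)$. This is the map $\theta_A$ of Example~\ref{ex:B} with $A=\RR j+\RR k$. Some maximal singular subspace projects onto $A$, so $K_2\subseteq\cD$. Also $K_0\subseteq\cD$, since $C_0$ is fixed. Thus $\theta$ is not uniclass, and its spectrum is $\{0,2,3\}$.

By \cite[Theorem~1 and Corollary~2]{NPV}, some building of type $\sF_4$ admits a uniclass collineation with $\cD\neq\{1\},\{-1\}$. By Theorem~\ref{thm:B} and Proposition~\ref{prop:BF}(b) it has $\cD=K_2$, and so its spectrum is $\{0,2,3\}$ as well.
\end{example}

\section{Another application of Proposition~\ref{prop:key}}\label{sec:min}

In the simply laced case the root geometry can be replaced by a minuscule one. Let $\lambda$ be the minuscule fundamental weight of a node~$i$. Then $f(w_C)$ records the mutual position of the type $i$ vertex of $C$ and its image. If $\sigma$ fixes $i$, then $\<\lambda,\lambda\>-f(w_C)$ is their distance in the collinearity graph. The condition $-\lambda\in W\sigma\lambda$ says that $\theta$ maps vertices of type $i$ to vertices of the opposite type.

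\begin{thm}\label{thm:min}
Let $\Delta$ be simply laced of rank at least $3$, and let $\lambda$ be a minuscule fundamental weight with $-\lambda\in W\sigma\lambda$. The following are equivalent: $\theta$ is uniclass; any two elements of $f(\cD)$ differ by an even integer; no two elements of $f(\cD)$ differ by~$1$.
\end{thm}

\begin{proof}
If $\theta$ is uniclass, then $\cD$ is the class of an element $w$ as in Theorem~\ref{thm:B}(iv). By \eqref{eq:polar}, adding a root to a weight changes $q_w$ by an even integer. So the second statement follows from \eqref{eq:values}, and it clearly implies the third.

Assume the third statement. By Proposition~\ref{prop:key}, $\cD$ is a union of classes of involutions. Suppose that $q_w(\alpha)=e\in\{\pm1\}$ for some $w\in\cD$ and some root $\alpha$, and put $\beta=e\,w\alpha$. Choose $\xi\in W\lambda$ with $\<\xi,\alpha\>=1$. Since $\alpha-\beta$ is a root and $\lambda$ is minuscule, $\<\xi,\beta\>\in\{0,1\}$. Now $\xi-\alpha\in W\lambda$ and
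\[
q_w(\xi-\alpha)-q_w(\xi)=e\,(1-2\<\xi,\beta\>)=\pm1,
\]
contradicting \eqref{eq:values}. Hence condition (iv) of Theorem~\ref{thm:B} holds, and $\theta$ is uniclass.
\end{proof}

For example, a collineation of $\sE_{7,7}(\mathbb{K})$ is uniclass if and only if the distances from the points to their images are all even or all odd. The same holds for collineations of hyperbolic polar spaces, and for collineations of the half-spin geometries of type $\sD_{2n,2n}$.

\begin{remark}
The condition $-\lambda\in W\sigma\lambda$ cannot be dropped. A Singer cycle of a finite projective space moves every point to distance~$1$, yet it is not uniclass. We do not know whether Theorem~\ref{thm:min} extends to all fundamental weights satisfying this condition. Steps 2 and 4 in the proof of Proposition~\ref{prop:key} do not depend on the size of the numbers $\<\lambda,\alpha\>$, but Steps 1 and 3 do.
\end{remark}

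\end{document}
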